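\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title[Periodic unique codings via letter frequencies]{Periodic unique codings of the fat Sierpinski gasket via letter frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\beta\in(1,2]$ let $\U_\beta$ be the set of codings in the fat Sierpinski gasket whose orbits avoid the overlap region. Kong and Zhang found, for every $k$, the base $\beta_k$ beyond which $\U_\beta$ contains a sequence of smallest period $k$, and showed that the bases $\beta_{3k}$ follow the Sharkovskii ordering. We give a short proof of their full theorem. If $3\nmid k$, then some letter has frequency at least $\lceil k/3\rceil/k$, and this alone gives the sharp lower bound for $\beta_k$. If $3\mid k$, then an optimal sequence is a concatenation of two blocks $cab$ and $cba$, which leads to the same problem on two letters. The same two arguments solve that problem as well. The only result used without proof is Parry's description of $\beta$-expansions.
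\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix $\beta\in(1,2]$, and let $\Omega$ consist of the three vectors $\al_0=(0,0)$, $\al_1=(1,0)$, $\al_2=(0,1)$. The attractor of the maps $f_a(z)=(z+a)/\beta$, $a\in\Omega$, is the \emph{fat Sierpinski gasket}
\[
S_\beta=\set{\sum_{i=1}^\f\frac{d_i}{\beta^i}: (d_i)\in\Omega^\N}.
\]
Its convex hull $\Delta_\beta$ is the triangle with vertices $a/(\beta-1)$, $a\in\Omega$. The three images of this triangle meet in the overlap region $O_\beta=\bigcup_{a\ne b}f_a(\Delta_\beta)\cap f_b(\Delta_\beta)$, and we are concerned with the set
\[
\U_\beta=\set{(d_i)\in\Omega^\N: \sum_{i=1}^\f\frac{d_{n+i}}{\beta^i}\notin O_\beta\textrm{ for all }n\ge0}.
\]
Every sequence in $\U_\beta$ is the only coding of the point it represents.

Unique codings in $S_\beta$ were studied by Sidorov \cite{Sid}. Kong and Li \cite{KL} described $\U_\beta$ lexicographically and located the base beyond which it codes a set of positive Hausdorff dimension; see \cite{CKLZ} for larger digit sets. On the line, Allouche, Clarke and Sidorov \cite{ACS} showed that the order in which periodic unique expansions appear is governed by the \emph{Sharkovskii ordering}
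\[
3\rhd5\rhd7\rhd\cdots\rhd2\cdot3\rhd2\cdot5\rhd\cdots\rhd2^2\cdot3\rhd2^2\cdot5\rhd\cdots\rhd8\rhd4\rhd2\rhd1.
\]
Kong and Zhang \cite{KZ} answered the corresponding question for the gasket by computing all of the critical bases
\[
\beta_k=\inf\set{\beta\in(1,2]: \textrm{some sequence in $\U_\beta$ has smallest period }k}.
\]

Their answer is given in terms of the \emph{quasi-greedy} expansion $\de(\beta)$. Among the sequences $(x_i)\in\set{0,1}^\N$ with infinitely many ones and $\sum x_i\beta^{-i}=1$, this is the lexicographically largest. Let $\Theta$ be the involution $000\leftrightarrow101$, $001\leftrightarrow100$, applied blockwise to concatenations of these four blocks. If a block $\mathbf c$ ends in $0$, let $\mathbf c^+$ be the result of changing that digit to $1$. Following \cite{KL}, put
\begin{equation}\label{eq:tn}
\bt_1=100,\qquad \bt_{n+1}=\bt_n^+\Theta(\bt_n^+)\quad(n\ge1).
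\end{equation}
We write $\N=\set{1,2,\ldots}$ and $\N_0=\N\cup\set0$. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Kong and Zhang \cite{KZ}]\label{th:main}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $\beta_1=1$ and $\beta_2=\frac{1+\sqrt5}{2}$.
\item For $n\in\N_0$ and $m\in\N$,
\[
\de(\beta_{3\cdot2^n})=\bt_{n+1}^\f,\qquad
\de(\beta_{3(2m+1)2^n})=\left(\bt_{n+2}^+\Theta(\bt_{n+1}^+)\bt_{n+2}^{m-1}\right)^\f.
\]
For $k,\ell\in\N$, the inequality $\beta_{3k}>\beta_{3\ell}$ is equivalent to $k\rhd\ell$.
\item For $\ell\in\N$,
\[
\de(\beta_{3\ell+1})=\big(101(001)^{\lfloor\frac{\ell-1}2\rfloor}(010)^{\lceil\frac{\ell-1}2\rceil}0\big)^\f.
\]
\item For $\ell\in\N$,
\[
\de(\beta_{3\ell+2})=\big(101(001)^{\ell-1}00\big)^\f.
\]
\end{enumerate}
\end{theorem}

The hard part is to bound $\beta_k$ from below. In \cite{KZ} this is done by a case analysis of admissible blocks, separately for each residue of $k$ modulo $3$, building on the classification of $\U_\beta$ for small $\beta$ in \cite{KL}. We count letters instead. The sequence $\de(\beta_k)$ is the value $L_3(k)$ of a minimax problem on three letters. This problem makes sense on $q$ letters, and for $q=2$ and $q=3$ simultaneously we prove two rules:
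\begin{equation}\label{eq:rules}
L_q(k)=\w_{k/\lceil k/q\rceil}\quad(k\ge2,\ q\nmid k),\qquad\qquad L_q(qk)=R_q(L_2(k))\quad(k\ge1).
\end{equation}
Here $\w_g$ is the sequence with ones at the positions $1+\lfloor jg\rfloor$, $j\ge0$, and $R_q$ is an explicit increasing map. Theorem \ref{th:main} is obtained by writing out \eqref{eq:rules}.

\begin{remark}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The first rule says that (iii) and (iv) are instances of one formula. It also explains the identity $\beta_{6m+4}=\beta_{3m+2}$ found in \cite{KZ}, since the ratio $k/\lceil k/3\rceil$ is the same for these two periods.
\item Several ingredients have earlier sources. The map $R_2$ is the map $\mu$ of \cite{ACS}, where the sequences $L_2(k)$ are computed and ordered by iterating it. We follow that scheme, but obtain the facts it needs as the case $q=2$ of our lemmas. A relation between the blocks $\bt_n$ and the Thue--Morse sequence appears in \cite{KL}, and is used in \cite{KZ} to deduce the ordering in (ii) from \cite{ACS} after the formulae have been proved. The closest antecedent of Lemma \ref{lem:structure} is \cite[Proposition 3.8]{KZ}, which shows that one letter occupies every third position when the admissible block begins with $101001000$.
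\end{enumerate}
\end{remark}

In Section \ref{s2} we set up the minimax problem and prove the frequency bound. Section \ref{s3} contains the first rule and parts (i), (iii) and (iv) of Theorem \ref{th:main}. Section \ref{s4} contains the second rule and part (ii).

\section{Periodic sequences in $\U_\beta$ and letter frequencies}\label{s2}

In this section we express $\beta_k$ in combinatorial terms and prove the estimate on which the lower bounds rest. We write $\si$ for the left shift and $\prec$ for the lexicographical ordering of $\set{0,1}^\N$. A bar exchanges the digits $0$ and $1$, and $\pi_\beta(x)=\sum_{i\ge1}x_i\beta^{-i}$. Periodic always means purely periodic. The next lemma is classical and goes back to Parry \cite{Par}; see also \cite{BK} and \cite[Chapter 7]{Lot}.

\begin{lemma}\label{lem:parry}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The map $\de$ is strictly increasing on $(1,2]$. Its image consists of the sequences $x\in\set{0,1}^\N$ with infinitely many ones such that $\si^nx\lle x$ for all $n\ge0$.
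\item Let $\beta\in(1,2]$ and $x\in\set{0,1}^\N$. Then $\pi_\beta(\si^nx)<1$ for all $n\ge0$ if and only if $\si^nx\prec\de(\beta)$ for all $n\ge0$.
\end{enumerate}
\end{lemma}

Let $d=(d_i)$ be a periodic sequence over a finite alphabet. The \emph{row} of a letter $a$ is the sequence $d^a\in\set{0,1}^\N$ which has a one at position $i$ exactly when $d_i=a$. Put
\[
M(d)=\max\set{\si^n(d^a): a\textrm{ a letter},\ n\ge0}.
\]
Shifting $d$ or renaming its letters does not change $M(d)$. For $q\in\set{2,3}$ and $k\ge2$ let
\[
L_q(k)=\min\set{M(d): d\textrm{ is a sequence of smallest period $k$ over a $q$-letter alphabet}}.
\]
By convention, $L_2(1)=0^\f$. The following reduction is known (cf.~\cite[Proposition 2.2]{KL} and \cite[Section 2]{KZ}), and we include a proof for completeness.

\begin{lemma}\label{lem:reduction}
For every $k\ge2$ we have $\de(\beta_k)=L_3(k)$. Moreover, $\U_\beta$ contains a sequence of smallest period $k$ exactly when $\beta>\beta_k$.
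\end{lemma}

\begin{proof}
Give $z=(z_{\al_1},z_{\al_2})\in\R^2$ the third coordinate $z_{\al_0}=\frac1{\beta-1}-z_{\al_1}-z_{\al_2}$. Then $\Delta_\beta$ is the set where all three coordinates are nonnegative, $f_a(\Delta_\beta)=\set{z\in\Delta_\beta: z_a\ge1/\beta}$, and the point coded by $d$ has coordinates $z_a=\pi_\beta(d^a)$. The point coded by $d_nd_{n+1}\ldots$ lies in $f_{d_n}(\Delta_\beta)$, so it avoids $O_\beta$ exactly when its coordinates $z_a$ with $a\ne d_n$ are less than $1/\beta$. Hence $d\in\U_\beta$ if and only if every row $x$ of $d$ satisfies
\[
\pi_\beta(\si^nx)<1\quad\textrm{whenever}\quad x_n=0.
\]

Let $d$ be periodic and nonconstant. For a row $x$, choose $n\ge1$ to maximize $t=\pi_\beta(\si^nx)$. Since $t<\frac1{\beta-1}$, we have $(1+t)/\beta>t$, and so $x_n=0$. The restriction to $x_n=0$ can therefore be dropped, and Lemma \ref{lem:parry} (ii) shows that $d\in\U_\beta$ if and only if $M(d)\prec\de(\beta)$. Thus the smallest period $k$ occurs in $\U_\beta$ if and only if $L_3(k)\prec\de(\beta)$. The periodic sequence $L_3(k)$ is the largest of its shifts and is neither $0^\f$ nor $1^\f$. By Lemma \ref{lem:parry} (i) it equals $\de(\gamma)$ for some $\gamma\in(1,2)$, and the condition becomes $\beta>\gamma$.
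\end{proof}

If a sequence $x$ has its ones at the positions $1<1+u_1<1+u_2<\cdots$, we call $u_1,u_2,\ldots$ its \emph{offsets}. Of two such sequences, the lexicographically larger one has the smaller offset at the first index where their offsets differ. For $g\ge1$ let $\w_g$ be the sequence which begins with $1$ and has offsets $\lfloor jg\rfloor$, $j\ge1$. This is a balanced sequence, and its extremal property below is well known (see the survey \cite{AG}). The choice of starting point in the proof is that of the cycle lemma \cite{DM}.

\begin{lemma}\label{lem:frequency}
Let $g\ge1$.
\begin{enumerate}[{\rm(i)}]
\item $\si^n\w_g\lle\w_g$ for all $n\ge0$.
\item If some letter has frequency at least $1/g$ in a periodic sequence $d$, then $M(d)\lge\w_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shift of $\w_g$ that begins with $1$ has offsets $\lfloor(i+j)g\rfloor-\lfloor ig\rfloor\ge\lfloor jg\rfloor$ for some $i\ge0$. This gives (i).

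For (ii), let $p_0<p_1<\cdots$ be the positions of the letter, and let $1/h$ be its frequency, so that $h\le g$. The sequence $(p_j-jh)_{j\ge0}$ is periodic, so it attains its maximum at some index $i$. Then $p_{i+j}-p_i\le jh\le jg$ for all $j\ge1$. Read from position $p_i$, the row of the letter therefore has offsets $p_{i+j}-p_i\le\lfloor jg\rfloor$.
\end{proof}

In a block of length $k$ over $q$ letters, some letter occurs at least $\lceil k/q\rceil$ times. Hence
\begin{equation}\label{eq:pigeonhole}
L_q(k)\lge\w_{k/\lceil k/q\rceil}\qquad\textrm{for all }k\ge2.
\end{equation}

\section{Minimal base for periods not in $3\N$}\label{s3}

In this section we show that \eqref{eq:pigeonhole} is sharp when $q\nmid k$. From now on the letters are called $a,b$ if $q=2$, and $a,b,c$ if $q=3$.

\begin{theorem}\label{th:coprime}
Let $q\in\set{2,3}$ and $k\ge2$, with $q\nmid k$. Then $L_q(k)=\w_{k/\lceil k/q\rceil}=W^\f$, and the minimum is attained at $D^\f$, where $W$ and $D$ are as follows, with $u=\lfloor\frac{\ell-1}2\rfloor$ and $v=\lceil\frac{\ell-1}2\rceil$:
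\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
q&k&W&D\\ \hline
2&2\ell+1\quad(\ell\ge1)&1(10)^\ell&a(ab)^\ell\\
3&3\ell+2\quad(\ell\ge0)&10(100)^\ell&ab(abc)^\ell\\
3&3\ell+1\quad(\ell\ge1)&10(100)^u\,10(100)^v&ab(acb)^u\,ac(abc)^v
\end{array}
\]
\end{theorem}

\begin{proof}
In each line $\lceil k/q\rceil=\ell+1$. Put $r=q(\ell+1)-k$. The sequence $\w_{k/(\ell+1)}$ has period $k$ and offsets $qj-\lceil\frac{jr}{\ell+1}\rceil$. Consider its first $\ell+1$ gaps, that is, distances between successive ones. In the first two lines $r=1$, so the first gap is $q-1$ and the others are $q$. In the third line $r=2$, so the gaps numbered $1$ and $\lfloor\frac{\ell+1}2\rfloor+1=u+2$ are $2$ and the others are $3$. Hence $\w_{k/(\ell+1)}=W^\f$ in every line.

The block $D$ contains $a$ exactly $\ell+1$ times and another letter exactly $\ell$ times. So it is not a proper power, and $D^\f$ has smallest period $k$. The row of $a$ is $W^\f$, and in the second line the row of $b$ is a shift of $W^\f$. In all the remaining rows any two ones are at least $q$ apart; in the third line, for instance, both are shifts of $((100)^\ell0)^\f$. The shifts of these rows are smaller than $W^\f$, whose first gap is $q-1$. By Lemma \ref{lem:frequency} (i) we get $M(D^\f)=W^\f$, and \eqref{eq:pigeonhole} finishes the proof.
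\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (i), (iii) and (iv)]
The origin is not in $O_\beta$, so $\al_0^\f\in\U_\beta$ for every $\beta$, and $\beta_1=1$. The rest follows from Lemma \ref{lem:reduction} and Theorem \ref{th:coprime}. For $k=2$ we get $\de(\beta_2)=(10)^\f$, that is, $\beta_2=\frac{1+\sqrt5}2$. For $\ell\ge1$ we only have to regroup the digits:
\[
10(100)^u10(100)^v=101(001)^u(010)^v0,\qquad 10(100)^\ell=101(001)^{\ell-1}00.\qedhere
\]
\end{proof}

\section{Minimal base for periods in $3\N$}\label{s4}

In this section we reduce the period $qk$ on $q$ letters to the period $k$ on two letters. For $q\in\set{2,3}$ define the substitutions
\[
\psi_q:\ 1\mapsto c^{q-2}ab,\quad 0\mapsto c^{q-2}ba;\qquad\qquad
\varphi_q:\ 1\mapsto0^{q-2}10,\quad 0\mapsto0^{q-2}01,
\]
where a zeroth power is the empty block. For $x\in\set{0,1}^\N$ put
\[
R_q(x)=1\varphi_q(x).
\]
The map $R_q$ is strictly increasing. Note that $R_q(0^\f)=\w_q$, and that $R_q(1^\f)$ has offsets $qj-1$, $j\ge1$.

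\begin{theorem}\label{th:divisible}
For $q\in\set{2,3}$ and $k\in\N$ we have $L_q(qk)=R_q(L_2(k))$.
\end{theorem}

We need two lemmas. The first says that below $R_q(1^\f)$ only images of $\psi_q$ occur.

\begin{lemma}\label{lem:structure}
Let $q\in\set{2,3}$, and let $d$ be a periodic sequence over $q$ letters with $M(d)\prec R_q(1^\f)$. Then, after a shift and a renaming of the letters, $d=\psi_q(s)$ for some periodic $s\in\set{0,1}^\N$.
\end{lemma}

\begin{proof}
If $1\le g<q$, then $\lfloor jg\rfloor\le qj-1$ for all $j\ge1$, so $\w_g\lge R_q(1^\f)$. By Lemma \ref{lem:frequency} (ii) no letter has frequency greater than $1/q$. Hence every letter has frequency exactly $1/q$.

Extend $d$ periodically to $\Z$. Fix a letter and list its positions in increasing order as $(p_j)_{j\in\Z}$. The integer sequence $e_j=p_j-qj$ is periodic; let $E$ be its maximum. We claim that $e_j\in\set{E-1,E}$ for all $j$. If not, choose $i\in\Z$ and $n\ge1$ with $e_i=E$ and $e_{i+n}\le E-2$, and with $n$ as small as possible. Then $e_{i+j}=E-1$ for $0<j<n$. Thus
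\[
p_{i+j}-p_i=qj-1\quad(0<j<n),\qquad p_{i+n}-p_i<qn-1.
\]
So the row of the letter, read from position $p_i$, is larger than $R_q(1^\f)$. This contradiction proves the claim.

Each letter therefore has its own family of \emph{windows} $\set{E-1+qj,\,E+qj}$, $j\in\Z$. It occurs exactly once in each of them, and nowhere else. If $q=2$, the windows of $a$ cut $d$ into blocks $ab$ and $ba$, and we are done. If $q=3$ and two letters have the same windows, then they fill those windows, the third letter takes the remaining positions, and we are done again.

Otherwise every pair $\set{n,n+1}$ is a window of exactly one letter, and adjacent windows belong to different letters. If the letter of $\set{n,n+1}$ stands at $n+1$, then the letter of $\set{n+1,n+2}$ must stand at $n+2$, and so on. By periodicity, either all windows have their letter on the right or all have it on the left. In both cases each letter fills a residue class modulo $3$, so $d=\psi_3(1^\f)$ after renaming.
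\end{proof}

\begin{lemma}\label{lem:transfer}
Let $q\in\set{2,3}$, and let $s\in\set{0,1}^\N$ have smallest period $k$. Then $\psi_q(s)$ has smallest period $qk$. If $k\ge2$, then $M(\psi_q(s))=R_q(M(s))$.
\end{lemma}

\begin{proof}
Each letter has frequency $1/q$ in $\psi_q(s)$, so every period of $\psi_q(s)$ is a multiple of $q$. Also, $qn$ is a period of $\psi_q(s)$ exactly when $n$ is a period of $s$. This proves the first assertion.

The rows of $s$ are $s$ and $\overline s$. The rows of $\psi_q(s)$ are $\varphi_q(s)$, $\varphi_q(\overline s)$ and, if $q=3$, also $(100)^\f$. For $x\in\set{s,\overline s}$, the shifts of $\varphi_q(x)$ that begin with $1$ are
\[
R_q(\si^nx)\quad\textrm{with }x_n=0,\qquad\textrm{and}\qquad10\varphi_q(\si^nx)\quad\textrm{with }x_n=1.
\]
Let $k\ge2$, and write $M(s)=\si^nx$ with $x\in\set{s,\overline s}$ and $n\ge1$. Then $x_n=0$, since otherwise $\si^{n-1}x=1M(s)\succ M(s)$. So $R_q(M(s))$ is the largest shift of the first kind. It begins with $10^{q-2}1$, because $M(s)$ begins with $1$. The shifts of the second kind, and $(100)^\f$ when $q=3$, begin with $10^{q-1}$ and are therefore smaller.
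\end{proof}

\begin{proof}[Proof of Theorem \ref{th:divisible}]
For $k=1$, the bound $L_q(q)\lge\w_q=R_q(0^\f)$ in \eqref{eq:pigeonhole} is attained at $\psi_q(1^\f)$. Let $k\ge2$. Lemma \ref{lem:transfer} gives
\[
L_q(qk)\lle R_q(L_2(k))\prec R_q(1^\f).
\]
By Lemma \ref{lem:structure} the minimum $L_q(qk)$ is then attained at some $\psi_q(s)$. By Lemma \ref{lem:transfer} again, $s$ has smallest period $k$ and $L_q(qk)=R_q(M(s))\lge R_q(L_2(k))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (ii)]
Write $\xi_k=L_2(k)$. By Lemma \ref{lem:reduction} and Theorems \ref{th:coprime} and \ref{th:divisible}, for all $k,m\in\N$,
\begin{equation}\label{eq:recursion}
\de(\beta_{3k})=R_3(\xi_k),\qquad\xi_{2k}=R_2(\xi_k),\qquad\xi_{2m+1}=(1(10)^m)^\f,\qquad\xi_1=0^\f.
\end{equation}

We begin with the ordering. The sequence $\xi_{2m+1}$ starts with $1(10)^m11$, whereas $\xi_{2m+3}$ and $R_2(1^\f)=1(10)^\f$ start with $1(10)^m10$. Hence
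\[
\xi_3\succ\xi_5\succ\xi_7\succ\cdots\succ R_2(1^\f)\succ\xi_{2j}\succ\xi_1\qquad\textrm{for all }j\in\N.
\]
Applying the increasing map $R_2^n$, we obtain
\[
\xi_{3\cdot2^n}\succ\xi_{5\cdot2^n}\succ\xi_{7\cdot2^n}\succ\cdots\succ\xi_{2^{n+1}j}\succ\xi_{2^n}\qquad\textrm{for all }j\in\N,\ n\in\N_0.
\]
These inequalities show that $k\rhd\ell$ implies $\xi_k\succ\xi_\ell$, and so $\beta_{3k}>\beta_{3\ell}$, since $R_3$ and $\de$ are strictly increasing. The converse follows because $\rhd$ is a total ordering.

It remains to rewrite \eqref{eq:recursion} in terms of the blocks $\bt_n$. We use a four-block code of a kind familiar from unique expansions on the line (cf.~\cite{AK}). Put
\[
B_n(00)=\bt_n,\quad B_n(01)=\bt_n^+,\quad B_n(10)=\Theta(\bt_n^+),\quad B_n(11)=\Theta(\bt_n).
\]
For $u,v\in\set{0,1}$ we have
\begin{equation}\label{eq:B}
B_1(uv)=\overline u\,0\,v,\qquad B_{n+1}(uv)=B_n(u\overline u)\,B_n(\overline uv).
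\end{equation}
Indeed, for $uv=00$ the second identity is \eqref{eq:tn}. Changing the last digit gives the case $01$, namely $\bt_{n+1}^+=\bt_n^+\Theta(\bt_n)$, and applying $\Theta$ gives the other two cases.

Let $x\in\set{0,1}^\N$ and set $x_0=0$. By definition,
\[
R_3(x)=(\overline{x_0}\,0\,x_1)(\overline{x_1}\,0\,x_2)\ldots,\qquad 0R_2(x)=x_0\overline{x_0}\,x_1\overline{x_1}\ldots.
\]
So \eqref{eq:B} and induction on $n\ge0$ yield
\[
R_3R_2^n(x)=B_{n+1}(x_0x_1)\,B_{n+1}(x_1x_2)\,B_{n+1}(x_2x_3)\ldots.
\]
Taking $x=\xi_1=0^\f$, we get $\de(\beta_{3\cdot2^n})=\bt_{n+1}^\f$ from \eqref{eq:recursion}. Now take $x=\xi_{2m+1}=(110(10)^{m-1})^\f$. In each period the pairs $x_{i-1}x_i$ are $01,11,10$, followed by $m-1$ copies of $01,10$. Therefore
\begin{align*}
\de(\beta_{3(2m+1)2^n})
&=\Big(\bt_{n+1}^+\Theta(\bt_{n+1})\,\Theta(\bt_{n+1}^+)\,\big(\bt_{n+1}^+\Theta(\bt_{n+1}^+)\big)^{m-1}\Big)^\f\\
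&=\left(\bt_{n+2}^+\Theta(\bt_{n+1}^+)\bt_{n+2}^{m-1}\right)^\f.\qedhere
\end{align*}
\end{proof}

\end{document}
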